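\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{algo}{Heap sorting with leaves}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dr}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Hammersley's trees with leaves:\\ the number of heaps for every offspring distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of Galton--Watson heaps needed to store a random sequence of length $n$. Basdevant, Gerin, Gou\'er\'e and Singh proved that it grows logarithmically when the trees have no leaves, and asked what happens in general. We show that the growth is logarithmic exactly when the mean offspring number exceeds one, and we find the sharp rate at which the constant diverges at this threshold. At criticality we prove a formula which is uniform over all offspring distributions and needs no further moment assumption. It gives the order of growth for every law, an exact equivalent in the whole Gaussian domain of attraction, and a limit law for regularly varying tails of index in $(1,2)$. For variance $s^2\in(0,\infty)$, the number of heaps is asymptotic to $\kappa s\sqrt n(\log n)^{3/4}$ with a universal $\kappa$, so the $\sqrt n$ growth suggested by simulations does not occur.
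\end{abstract}

\noindent{\bf MSC 2010 Classification:} 60K35, 60G55, 60C05.\\
\noindent{\bf Keywords:} Hammersley's process; Heap sorting; Galton--Watson trees; Random matchings; Chaining.

\section{Introduction}

How many increasing subsequences does it take to cover a uniform permutation of size $n$? This is the dual form of Ulam's problem. Hammersley \cite{Ham} showed that the answer is asymptotic to a multiple of $\sqrt n$, and the constant $2$ was found in \cite{LoSh,VK}. Byers \emph{et al.} \cite{Byers} replaced increasing sequences by \emph{heaps}, which are rooted trees whose labels increase away from the root. Istrate and Bonchis \cite{IB} predicted that a logarithmic number of binary heaps is enough.

Basdevant, Gerin, Gou\'er\'e and Singh \cite{BGGS} let the number of children be random. We use their model, but allow this number to be zero. Let $\mu$ be a probability measure on $\{0,1,2,\ldots\}$ with mean $m\in[0,\infty]$, and let $\nu$ have law $\mu$. Let $(U_i)$ be uniform on $[0,1]$ and $(\nu_i)$ have law $\mu$, all independent.

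\begin{algo}\
\begin{itemize}
\item The labels $U_1,U_2,\ldots$ are read in order. Once read, $U_i$ is \emph{alive} as long as it has fewer than $\nu_i$ children. In particular it is never alive if $\nu_i=0$.
\item Each new label becomes a child of the largest living label below it. If there is none, it starts a new tree.
\end{itemize}
\end{algo}

Let $\dr(n)$ be the number of trees after $n$ steps. The main theorem of \cite{BGGS} states that $\E[\dr(n)]\sim c_\mu\log n$ with $c_\mu\in(1,\infty)$, provided that $\mu(0)=0$ and $\mu\neq\delta_1$. Basdevant and Singh \cite{BS} obtained almost sure and $L^1$ convergence under the same hypothesis. Question 4 of \cite[Section 5]{BGGS} asks to remove the hypothesis $\mu(0)=0$. It predicts logarithmic growth for $m>1$ and linear growth for $m<1$. It singles out the case $m=1$, for which it reports simulations suggesting the order $\sqrt n$.

Our first result covers every $\mu$. When $m<\infty$, put $\zeta=m-\nu$. For $t>0$, let $B(t)$ be the positive solution of
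\begin{equation}\label{defB}
B^2=t\,\E\big[\min(\zeta^2,B|\zeta|)\big],
\end{equation}
with $B(t)=0$ if $\zeta$ vanishes. This is the usual size of a sum of $t$ copies of $\zeta$. Define
\begin{equation}\label{defPsi}
\sigma(t)=\frac{B(t)}{\sqrt t},\qquad
\Psi(t)=\sqrt t\,\Big(\int_0^t\sigma(u)^{4/3}\,\frac{du}{u}\Big)^{3/4}.
\end{equation}

\begin{theo}\label{main}
Let $\mu$ be any distribution on $\{0,1,2,\ldots\}$.
\begin{itemize}
\item[(i)] If $m>1$, there is $c_\mu\in(1,\infty)$ such that $\dr(n)/\log n\to c_\mu$ a.s. and in $L^1$.
\item[(ii)] If $m<1$, then $\dr(n)/n\to1-m$ a.s. and in $L^1$.
\item[(iii)] If $m=1$, then for all $n\ge1$ and $\delta>0$,
\begin{gather}
C^{-1}\big(\Psi(n)+\sqrt n\big)\le\E[\dr(n)]\le C\big(\Psi(n)+\sqrt n\big),\label{order}\\
\E\big|\dr(n)-\kappa\Psi(n)\big|\le\delta\,\Psi(n)+C_\delta\big(B(n)+\sqrt n\big).\label{sharp}
\end{gather}
Here $\kappa,C\in(0,\infty)$ are absolute constants and $C_\delta$ depends only on $\delta$.
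\end{itemize}
\end{theo}

The constant $\kappa$ is given by formula \eqref{defkappa} below. The critical case becomes more concrete when $\mu$ has a regular tail.

\begin{cor}\label{cor}
Suppose that $m=1$ and $\mu\ne\delta_1$.
\begin{itemize}
\item[(a)] If $\mu$ is in the domain of attraction of the normal law, then $\dr(n)/\Psi(n)\to\kappa$ in $L^1$.
\item[(b)] If $\mu$ has finite variance $s^2$, then
\[
\frac{\dr(n)}{\sqrt n\,(\log n)^{3/4}}\longrightarrow\kappa s\qquad\text{a.s. and in }L^1.
\]
\item[(c)] If $\P\{\nu>x\}$ is regularly varying with index $-\alpha$, where $1<\alpha<2$, and $n\P\{\nu>a_n\}\to1$, then $\dr(n)/a_n$ converges in law, together with its mean. The limit depends only on $\alpha$ and has a positive finite mean.
\end{itemize}
\end{cor}

For instance, if $m=1$ and $\P\{\nu>x\}\sim x^{-2}$, then (a) gives $\dr(n)\sim\kappa(3/5)^{3/4}\sqrt n(\log n)^{5/4}$. Note also that $\delta_1$ is the only critical law for which $\E[\dr(n)]=O(\sqrt n)$.

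Our second theorem concerns the constant $c_\mu$ itself. For geometric laws without leaves, $c_\mu=m/(m-1)$ by \cite{BGGS}. Leaves make the divergence at $m=1$ faster.

\begin{theo}\label{near}
Let $\mu_k$ have mean $m_k>1$. Suppose that $\mu_k$ converges weakly, together with its second moment, to a law with mean $1$ and variance $s^2\in(0,\infty)$. Then
\[
c_{\mu_k}\sim\frac{\kappa^2s^2}{\sqrt2}\;\frac{|\log(m_k-1)|^{3/2}}{m_k-1}.
\]
\end{theo}

We view heap sorting as a matching problem, in the spirit of the flow formulation of Balogh \emph{et al.} \cite{Balogh}. Hall's theorem then reduces the critical case to maximising the sum of the weights $1-\nu_i$ below a decreasing curve. For weights $\pm1$ this is the up-right matching problem, whose order $\sqrt n(\log n)^{3/4}$ is due to Shor \cite{Shor}, Leighton and Shor \cite{LS}, and Rhee and Talagrand \cite{RT}. Otto, Palmieri and Wagner \cite{OPW} proved the existence of a leading constant in a linearised Gaussian version of such problems. Cheng, Otto and Palmieri \cite{COP} and Cheng, Otto, Palmieri and Wachtel \cite{COPW} have related that version to a white-noise isoperimetric problem and to minimax matching. The comparison with a linearised problem, and the idea that the power $4/3$ of the optimum adds up over scales, appear in these works. Here we need a sharp estimate that is uniform over all weight distributions, heavy tails included. We obtain it by a chaining argument in which the truncation depends on the scale, a device going back to Ossiander \cite{Oss}.

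The rest of the paper has four parts.
\begin{itemize}
\item Section \ref{S2} gives the matching representation and treats the case $m\neq1$.
\item Section \ref{S3} estimates the maximum of a Poisson noise below decreasing curves.
\item Section \ref{S4} applies this to critical and nearly critical heaps.
\item Section \ref{S5} lists what remains open.
\end{itemize}

\section{Heaps as matchings and the non-critical cases}\label{S2}

\subsection{Definitions}

An \emph{atom} is a point $p$ of the plane carrying $\nu_p\geq0$ lives. Write $p\prec p'$ if both coordinates of $p$ are strictly smaller than those of $p'$. For a finite set $A$ of atoms, let $R(A)$ be the least number of roots in a forest on $A$ in which each parent precedes its children for $\prec$ and each $p$ has at most $\nu_p$ children.

For $S\subset A$, put $\nu(S)=\sum_{p\in S}\nu_p$, and let $S^-$ be the set of atoms of $A$ that precede some atom of $S$. Call $D$ a \emph{down-set} if $D^-\subset D$. Let $\ell(A)$ be the largest size of an antichain, and let
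\[
M(A)=\max_{D\text{ down-set}}\ \sum_{p\in D}(1-\nu_p).
\]

\begin{lem}\label{hall}
Almost surely, $\dr(n)=R(\{(U_i,i),\,i\le n\})$. Moreover, for every $A$,
\begin{gather}
R(A)=\max_{S\subset A}\big(|S|-\nu(S^-)\big),\label{eqhall}\\
M(A)\le R(A)\le M(A)+\ell(A).\label{RM}
\end{gather}
\end{lem}

\begin{proof}
Think of each life as a slot for one child. Take an optimal forest which agrees with the algorithm on the first $i-1$ labels. If the algorithm makes $U_i$ a root, no slot is available and the two forests agree on $U_i$. Otherwise, move $U_i$ to the slot chosen by the algorithm. The former occupant of that slot, if any, can take the former place of $U_i$, since the algorithm chose the largest available label. The number of roots does not increase, and the first claim follows by induction.

A forest is a matching between atoms and slots whose unmatched atoms are the roots. So \eqref{eqhall} is the deficiency form of Hall's theorem. Taking $S$ to be a down-set gives $M\le R$. For any $S$, the set $S^-$ is a down-set and $S\setminus S^-$ is an antichain, which gives the other inequality.
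\end{proof}

The definition shows that $R$ is subadditive under disjoint unions. Adding an atom $p$ changes $R$ by an amount in $[-\nu_p,1]$, and adding one life changes it by $0$ or $-1$.

Let $\Xi$ be a Poisson point process of unit intensity on $(0,\infty)^2$ with independent numbers of lives of law $\mu$. For a region $Q$ of finite area $|Q|$, we write $R(Q)$, $M(Q)$, $\ell(Q)$, $\nu(Q)$ and $\#Q$ for the quantities attached to the atoms in $Q$. Put $R(x,y)=R((0,x]\times(0,y])$. All rectangles have sides parallel to the axes. For a rectangle $Q$, the law of $R(Q)$ depends only on $|Q|$, and $\E[\ell(Q)]\le C\sqrt{|Q|}$ because the mean number of antichains of size $k$ is $|Q|^k/(k!)^2$.

We may realise $R(1,t)=\dr(N_t)$, where $N$ is a unit Poisson process independent of $\dr$. The increments of $\dr$ lie in $\{0,1\}$, so
\begin{equation}\label{depoi}
\E|R(1,n)-\dr(n)|\le\sqrt n.
\end{equation}

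\subsection{Proof of Theorem \ref{main} (i) and (ii)}

\begin{proof}[Proof of (i)]
We first show that $\E[R(1,t)]=O(\log t)$. Removing lives increases $R$, so for this purpose we may assume that $\nu$ is bounded, still with $m>1$. Choose $q>1$ with $q^2<m$ and consider the cells
\begin{equation}\label{cells}
C_{i,j}=(q^i,q^{i+1}]\times(q^j,q^{j+1}],\qquad |C_{i,j}|=(q-1)^2q^{i+j}.
\end{equation}
Attach as many atoms of $C_{i,j}$ as possible to the atoms of $C_{i-1,j-1}$. This leaves $Y_{i,j}^+$ roots in $C_{i,j}$, where $Y_{i,j}=\#C_{i,j}-\nu(C_{i-1,j-1})$.

Put $k=i+j$. For $k\le0$ we have $\E[Y_{i,j}^+]=O(q^k)$. For $k>0$, the variable $Y_{i,j}$ has mean $-cq^k$ with $c>0$ and fourth central moment $O(q^{2k})$, so $\E[Y_{i,j}^+]=O(q^{-k})$. The box $(0,1]\times(0,q^J]$ has at most $J+|k|$ cells with $i+j=k$. Hence $\E[R(1,q^J)]=O(J)$.

For the convergence we follow the ergodic argument of \cite{BS}. The function $S\mapsto|S|-\nu(S^-)$ is supermodular. Applying this to the union and intersection of two maximisers in \eqref{eqhall} gives
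\[
R(x',y)+R(x,y')\le R(x',y')+R(x,y)\qquad(x\le x',\ y\le y').
\]
Thus $\Delta_j(x)=R(x,e^{j+1})-R(x,e^j)\ge0$ is non-decreasing in $x$. The process $\Xi$ is mixing under $(x,y)\mapsto(ex,y/e)$, so $(\Delta_j(Ae^{-j}))_j$ is stationary and ergodic for every $A\in(0,\infty]$. When $e^j\ge A$ we have
\[
\Delta_j(Ae^{-j})\le\Delta_j(1)\le\Delta_j(\infty).
\]
Apply the ergodic theorem and let $A\uparrow\infty$. We get $R(1,t)/\log t\to c_\mu:=\E[\Delta_0(\infty)]$ a.s., and $\E[R(1,e^k)]\le1+kc_\mu$. By Fatou's lemma and the first step, $c_\mu<\infty$ and $\E[R(1,t)]\sim c_\mu\log t$.

Since $N_t/t\to1$, we also have $\dr(n)/\log n\to c_\mu$ a.s. The inequality $\E[\dr(n)]\,\P\{N_{2n}\ge n\}\le\E[R(1,2n)]$ and Scheff\'e's lemma give convergence in $L^1$. Finally, $c_\mu$ is at least the constant for the law of $\max(\nu,1)$, which exceeds $1$ by \cite[Theorem 1.1]{BGGS}.
\end{proof}

\begin{proof}[Proof of (ii)]
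Clearly $\dr(n)\ge n-\sum_{i\le n}\nu_i$. Now cut $[0,1]\times(0,n]$ into $k\times k$ equal cells, and attach as many atoms as possible of each cell to those of its lower-left neighbour. By the law of large numbers, at most $(1-m+2/k+o(1))n$ roots remain, a.s. Let $k\to\infty$. Bounded convergence gives the statement in $L^1$.
\end{proof}

\section{The maximum of a Poisson noise}\label{S3}

\subsection{Statement and notation}

Let $\Lambda$ be a non-zero finite measure on $\R$ which has a finite first moment and vanishes near $0$. Take Poisson points $(x,y)$ in the plane with marks $z$ and intensity $dx\,dy\,\Lambda(dz)$. The \emph{noise with L\'evy measure $\Lambda$} is
\[
\xi(D)=\sum_{(x,y)\in D}z-|D|\int z\,d\Lambda.
\]
Define $B,\sigma,\Psi$ by \eqref{defB} and \eqref{defPsi}, with $\Lambda$ in place of the law of $\zeta$. Then
\begin{equation}\label{sig}
\sigma(t)^2=\int\min(z^2,B(t)|z|)\,d\Lambda .
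\end{equation}
It follows that $B$ and $\sigma$ are non-decreasing, and that $B(t)/t$ is non-increasing and at most $\int|z|\,d\Lambda$. In particular $B(t)\le\Psi(t)<\infty$.

For a rectangle $Q$, let $M_\xi(Q)$ be the supremum of $\xi(D)$ over the parts $D$ of $Q$ that lie below a non-increasing curve. In this section $C$ denotes absolute constants and $C_K$ constants depending only on $K$. Neither depends on $\Lambda$.

\begin{theo}\label{noise}
There is an absolute constant $\kappa\in(0,\infty)$ such that, for every $\Lambda$, every rectangle $Q$ of area $t$ and every $\delta>0$,
\[
\big|\E[M_\xi(Q)]-\kappa\Psi(t)\big|\le\delta\Psi(t)+C_\delta B(t),\qquad
C^{-1}\Psi(t)\le\E[M_\xi(Q)]\le C\Psi(t).
\]
\end{theo}

We work in rotated coordinates. For a continuous function $h$ on $[0,1]$, put
\[
\xi(h)=\int_{[0,1]\times\R}\big(\mathbf 1_{y<h(x)}-\mathbf 1_{y<0}\big)\,d\xi .
\]
Let $\mathcal L$ be the set of $1$-Lipschitz functions vanishing at $0$ and $1$. Their graphs lie in the square $\Diamond=\{|y|\le\min(x,1-x)\}$, which has area $1/2$.

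Define $W(h)$ in the same way from a standard Gaussian white noise, so that $\E[(W(u)-W(v))^2]=\|u-v\|_1$. Fix an integer $K\ge2$ and put $\beta=\sqrt{\log K}$. Let $E_K$ be the space of continuous functions on $[0,1]$ that are affine between consecutive points of $K^{-1}\Z$. Let $H_K$ be the subspace of those vanishing at $0$ and $1$, and set
\[
w=w_K=\E\sup\{W(u):\ u\in H_K,\ \|u'\|_2\le1\}.
\]
We shall see that
\begin{equation}\label{defkappa}
\kappa=\lim_{K\to\infty}\kappa_K,\qquad\text{where }\kappa_K=\frac{w_K}{\sqrt2\,(\log K)^{3/4}} .
\end{equation}

For $j\ge0$, let $\mathcal I_j$ be the partition of $[0,1]$ into $K^j$ equal intervals, and let $x_I$ be the left endpoint of $I$. Put
\[
\sigma_j=\sigma(K^{-2j}),\qquad g=\Big(\sum_{j\ge0}\sigma_j^{4/3}\Big)^{3/4},\qquad
\theta_j=(\sigma_j/g)^{2/3},\qquad T_j=\sum_{i\ge j}\theta_i^2 .
\]
Then $T_0=1$, $\theta_{j+1}\le\theta_j\le K\theta_{j+1}$ and $\sigma_j\sqrt{\theta_j}=g\theta_j^2$. The number $\theta_j$ is the natural change of slope at level $j$: a change $\theta$ gains about $\sigma_j\sqrt\theta$ and uses $\theta^2$ out of a total budget $1$.

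\begin{prop}\label{fixedK}
We have $\big|\E\sup_{h\in\mathcal L}\xi(h)-2^{-1/4}wg\big|\le C\beta g+C_K\sigma_0$.
\end{prop}

\subsection{Estimates for one level}

A ball of radius $r$ in $(E_K,\|\cdot\|_1)$ is covered by $(3r/\rho)^{K+1}$ balls of radius $\rho\le r$. Dudley's entropy bound \cite{BLM} therefore gives $w\le C\sqrt K$ and, for $r\ge1$,
\begin{equation}\label{dudley}
\E\sup\big\{W(u)-W(v):\ u,v\in E_K,\ \|u\|_1,\|v\|_1\le r,\ \|u-v\|_1\le\tfrac1K\big\}\le C\sqrt{\log(Kr)}.
\end{equation}
We also use Gaussian concentration \cite{BLM}: if $G$ is the maximum of centred Gaussian variables with variances at most $v$, then $\E[e^{\gamma(G-\E G)}]\le e^{\gamma^2v/2}$ for all real $\gamma$.

We need two discrete families of functions. Let $\mathcal U$ be the set of $u\in E_K$ which map $K^{-1}\Z\cap[0,1]$ into $K^{-3}\Z$ and are within uniform distance $1/K$ of $H_K$. For $u\in\mathcal U$, put
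\[
r(u)=\min\{\|v'\|_2:\ v\in H_K,\ \|u-v\|_\infty\le1/K\}.
\]
Since $\|u\|_\infty\le1+r(u)$,
\begin{equation}\label{count}
|\{u\in\mathcal U:\ r(u)\le r\}|\le\big(3K^3(1+r)\big)^{K+1}.
\end{equation}
Let $\mathcal H$ be a maximal $1/K$-separated subset, for $\|\cdot\|_1$, of $\{u\in H_K:\|u'\|_2\le1\}$, chosen to contain $0$. Then $|\mathcal H|\le(3K)^K$.

\begin{lem}\label{block}
There are an absolute constant $C_1$ and, for each $K$, a number $\eta\in(0,1/K]$ with the following properties. Put $\pi(u)=w\sqrt{r(u)}+C_1\beta(1+r(u))$, and let $Z$ be a noise with L\'evy measure $\Lambda'$ and associated functions $B',\sigma'$.
\begin{itemize}
\item[(a)] If $\Lambda'$ is carried by $[-\eta,\eta]$ (possibly $\Lambda'=0$) and $\int z^2d\Lambda'\le1$, then
\[
\E\exp\Big(\beta\sup_{u\in\mathcal U}\big(Z(u)-\pi(u)\big)\Big)\le1 .
\]
\item[(b)] If $\sigma'(1)=1$ and $\sigma'(\eta)\ge1-\eta$, then
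\[
\E\exp\Big(\beta\big(w-C_1\beta-\max_{u\in\mathcal H}Z(u)\big)\Big)\le1 .
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) Consider first the white noise. For $r\in\{1/K,2/K,\ldots\}$, let $G_r$ be the maximum of $W(u)$ over $u\in\mathcal U$ with $r(u)\le r$. Scaling in the vertical direction and \eqref{dudley} give $\E[G_r]\le w\sqrt r+C\beta(1+r)$. The variances are at most $1+r$, so
\[
\E[e^{\beta G_r}]\le\exp\big(\beta w\sqrt r+C\beta^2(1+r)\big).
\]
If $r-1/K\le r(u)\le r$, then $\pi(u)\ge w\sqrt r-C+C_1\beta(1+r)/2$. Summing over $r$ shows that, for $C_1$ large, the expectation in (a) is at most $1/4$ when $Z=W$. By Jensen's inequality, the same holds for $Z=\sqrt v\,W$ with $v\le1$.

Now let $Z$ be a Poisson noise as in (a), with $2\beta\eta\le1$. Then $\E[e^{\gamma Z(u)}]\le e^{\gamma^2\|u\|_1}$ for $|\gamma|\le2\beta$. By \eqref{count}, there is $r_0$ depending only on $K$ such that
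\[
\sum_{r(u)>r_0}\E\big[e^{\beta(Z(u)-\pi(u))}\big]\le1/2 .
\]
The remaining functions $u$ form a finite family. Along any sequence of noises with $\eta\to0$ and $\int z^2d\Lambda'\to v$, the variables $Z(u)$ converge jointly in law to $\sqrt v\,W(u)$, and the $e^{\beta Z(u)}$ are bounded in $L^2$. So this family contributes at most $1/2$ when $\eta$ is small enough.

(b) By \eqref{dudley}, $\E\max_{\mathcal H}W\ge w-C\beta$. By concentration, the expectation in (b) is at most $1/2$ for $Z=W$ and $C_1$ large. The maximum is non-negative, so the integrand is bounded. It thus suffices to show that $Z\to W$ in finite-dimensional law when $\eta\to0$.

We have $B'(1)=1$ and $b:=B'(\eta)\le\sqrt\eta$. By \eqref{sig},
\[
\int\min(z^2,|z|)\,d\Lambda'=1,\qquad \int\min(z^2,b|z|)\,d\Lambda'\ge1-2\eta .
\]
For $\eta\le1/4$ and $|z|>2\sqrt\eta$, the second integrand is at most half the first. Hence $\int_{|z|>2\sqrt\eta}\min(z^2,|z|)\,d\Lambda'\le4\eta$. The marks with $|z|>2\sqrt\eta$ therefore contribute $o(1)$ in $L^1$. The others are uniformly small and their variance per unit area tends to $1$, so the central limit theorem applies.
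\end{proof}

\subsection{The upper bound in Proposition \ref{fixedK}}

\noindent\textbf{Approximating a curve.}
Given $h\in\mathcal L$, let $\bar h_j$ be its linear interpolation on $K^{-j}\Z$. Set $p_j=\bar h_j'$. On $[0,1]$ with Lebesgue measure, $(p_j)$ is a martingale for the partitions $\mathcal I_j$, with $p_0=0$ and $|p_j|\le1$. Write $\mathrm E_j$ for averaging over the intervals of $\mathcal I_j$, and put $e_j^2=\mathrm E_j[(p_{j+1}-p_j)^2]$. Then
\begin{equation}\label{energy}
\sum_j\int_0^1e_j^2\le1,\qquad |p_{j+1}-p_j|\le\sqrt K\,e_j .
\end{equation}

Let $h_0=0$. Define $h_{j+1}-h_j$ by rounding $h-h_j$ down to a multiple of $\theta_jK^{-j-3}$ at the points of $K^{-j-1}\Z$ and interpolating linearly. Thus $0\le\bar h_{j+1}-h_{j+1}\le\theta_jK^{-j-3}$, and consequently $0\le\bar h_j-h_j\le\theta_jK^{-j-1}$. For $I\in\mathcal I_j$, put
\[
u_I(x)=\frac{(h_{j+1}-h_j)(x_I+K^{-j}x)}{\theta_jK^{-j}},\qquad x\in[0,1].
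\]
This function is within $1/K$ of the same rescaling of $\bar h_{j+1}-\bar h_j$. So $u_I\in\mathcal U$ and
\begin{equation}\label{ru}
r(u_I)\le e_j/\theta_j\quad\text{on }I .
\end{equation}

Put $b_j=g\theta_j^2K^{-j}=\sqrt{\theta_j}\,B(K^{-2j})$ and $\tau_j=\eta b_j$. Let $\xi^j$ be the compensated noise formed by the marks with $|z|\le\tau_j$. By \eqref{sig},
\[
v_j:=\int_{|z|\le\tau_j}z^2\,d\Lambda\le\sigma_j^2 .
\]
Since $\xi^j=0$ for all $j$ beyond a deterministic level, we have the finite telescoping sum
\begin{multline}\label{tele}
\xi(h)=(\xi-\xi^0)(h)+\sum_j\big[(\xi^j-\xi^{j+1})(h)-(\xi^j-\xi^{j+1})(h_{j+1})\big]\\
+\sum_j\big[\xi^j(h_{j+1})-\xi^j(h_j)\big].
\end{multline}

\medskip\noindent\textbf{Contribution of the large marks.}
The supremum of the first term of \eqref{tele} has mean at most
\[
\int_{|z|>\tau_0}|z|\,d\Lambda\le\sigma_0^2/\tau_0=\eta^{-1}g^{1/3}\sigma_0^{2/3}.
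\]

For the $j$-th term of the first sum, round $h$ down to a multiple of $K^{-j}$ on $K^{-j}\Z$ and interpolate. This gives one of at most $3^{K^j}$ functions. The graphs of $h$ and $h_{j+1}$ lie in the tube of vertical radius $3K^{-j}$ around it. Let $V$ be the sum of the $|z|\in(\tau_{j+1},\tau_j]$ over the points of a fixed tube. The term is at most $V+\E[V]$, and $\E[e^{V/\tau_j}]\le e^{2\E[V]/\tau_j}$. Taking the maximum over tubes, the supremum of the term has mean at most
\[
3\E[V]+2K^j\tau_j\le18K^{-j}\frac{v_j-v_{j+1}}{\tau_{j+1}}+2g\theta_j^2
\le C_Kg^{1/3}\,\frac{v_j-v_{j+1}}{\sigma_j^{4/3}}+2g\theta_j^2 .
\]
Now $\sigma_j^{4/3}\ge v_j^{2/3}$, so $\sum_j(v_j-v_{j+1})\sigma_j^{-4/3}\le3v_0^{1/3}\le3\sigma_0^{2/3}$. Altogether, the first line of \eqref{tele} contributes at most
\begin{equation}\label{large}
2g+C_Kg^{1/3}\sigma_0^{2/3}\le3g+C_K\sigma_0 .
\end{equation}

\medskip\noindent\textbf{Contribution of the small marks.}
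Let $\chi(u)=C_2K\beta^2(1+r(u))$. By \eqref{count}, the absolute constant $C_2$ can be chosen so that $\sum_{u\in\mathcal U}e^{-\chi(u)}\le1$. The function $h_j$ is determined by the list of the $u_I$, $I\in\mathcal I_0\cup\dots\cup\mathcal I_{j-1}$. Let $\chi_j$ be the sum of $\chi(u_I)$ over this list. The sum of $e^{-\chi_j}$ over all lists is at most $1$.

Fix a list. For $I\in\mathcal I_j$, pull $\xi^j/b_j$ back to $[0,1]\times\R$ by the map
\[
(x,y)\mapsto\big(x_I+K^{-j}x,\ h_j(x_I+K^{-j}x)+\theta_jK^{-j}y\big).
\]
This gives independent noises $Z_I$, with marks bounded by $\eta$ and variance $v_j/\sigma_j^2\le1$ per unit area. Moreover $\xi^j(h_{j+1})-\xi^j(h_j)=b_j\sum_IZ_I(u_I)$. Define
\[
X_j=\sup_{\text{lists}}\Big(\sum_{I\in\mathcal I_j}\sup_{u\in\mathcal U}\big(Z_I(u)-\pi(u)\big)-\frac{\chi_j}{\beta}\Big).
\]
Lemma \ref{block}(a) gives $\E[e^{\beta X_j}]\le1$, hence $\E[X_j]\le0$. So the supremum of the second line of \eqref{tele} has mean at most
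\[
\sup_{h\in\mathcal L}\ \sum_jb_j\Big(\sum_{I\in\mathcal I_j}\pi(u_I)+\frac{\chi_j}\beta\Big).
\]
Since $\sum_{j>i}b_j\le2b_i/K$, we have $\sum_jb_j\chi_j\le2C_2\beta^2\sum_jb_j\sum_{I\in\mathcal I_j}(1+r(u_I))$. By \eqref{ru}, \eqref{energy} and the Cauchy--Schwarz inequality,
\[
\sum_jb_j\sum_{I\in\mathcal I_j}(1+r(u_I))\le g\sum_j\Big(\theta_j^2+\theta_j\int_0^1 e_j\Big)\le2g .
\]
The small marks therefore contribute at most
\begin{equation}\label{small}
C\beta g+wg\,\sup_{h\in\mathcal L}\ \sum_j\theta_j^{3/2}\int_0^1\sqrt{e_j}.
\end{equation}

\medskip\noindent\textbf{A martingale inequality.}
It remains to bound the last sum. Let $a=1+1/K$ and $\phi(p)=\sqrt{a^2-p^2}$, so that $-\phi''\ge\phi^{-3}$ on $[-1,1]$. Put
\begin{align*}
D_j&=\mathrm E_j\big[T_j^{3/4}\phi(p_j)-T_{j+1}^{3/4}\phi(p_{j+1})\big]\\
&=T_j^{3/4}\,\mathrm E_j[\phi(p_j)-\phi(p_{j+1})]+(T_j^{3/4}-T_{j+1}^{3/4})\,\mathrm E_j[\phi(p_{j+1})].
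\end{align*}
Then $D_j\ge0$ by concavity, and $\sum_j\int D_j\le\phi(0)=a$.

By \eqref{energy}, there is $\rho>0$ depending only on $K$ such that, where $e_j\le\rho$, we have $\phi(p)/\phi(p_j)\in[1/a,a]$ for all $p$ between $p_j$ and $p_{j+1}$. There, Taylor's formula and the inequality $\frac14x+\frac34y\ge x^{1/4}y^{3/4}$ give
\[
a^3D_j\ge\frac14\cdot\frac{2T_j^{3/4}e_j^2}{\phi(p_j)^3}+\frac34\cdot\frac{\theta_j^2\,\phi(p_j)}{T_j^{1/4}}\ge2^{1/4}\theta_j^{3/2}\sqrt{e_j}.
\]
Where $e_j>\rho$, we use $\theta_j^{3/2}\sqrt{e_j}\le(\theta_0/\rho)^{3/2}e_j^2$ instead. Hence
\[
\sum_j\theta_j^{3/2}\int_0^1\sqrt{e_j}\le2^{-1/4}a^4+C_K\sigma_0/g .
\]
Since $w(a^4-1)\le Cw/K\le C$, the upper bound follows from \eqref{large} and \eqref{small}.\qed

\subsection{The lower bound in Proposition \ref{fixedK}}

The supremum is non-negative, so the bound is trivial when $g\le C_K\sigma_0$. We may therefore assume that $\theta_0$ is as small as we wish in terms of $K$.

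\medskip\noindent\textbf{Good levels.}
Call $j$ \emph{good} if
\[
T_j\ge1/K\qquad\text{and}\qquad\sigma(\eta\theta_jK^{-2j-3})\ge(1-\eta)\sigma_j .
\]
If the second condition fails, then $\sigma_{j+d}<(1-\eta)\sigma_j$ for some $d\le C_K\theta_j^{-1/2}$. Sort the levels into classes, class $k$ being defined by $(1-\eta)^{k+1}<\sigma_j/\sigma_0\le(1-\eta)^k$. A level failing the second condition is among the last $C_K\theta_j^{-1/2}$ of its class. Such levels of class $k$ thus contribute at most $C_K(1-\eta)^k\sigma_0/g$ to $\sum_j\theta_j^2$. It follows that
\begin{equation}\label{good}
\sum_{j\text{ good}}\theta_j^2\ge1-\frac1K-C_K\frac{\sigma_0}g .
\end{equation}

\medskip\noindent\textbf{A greedy curve.}
Put $r_j=\theta_j/\sqrt{2T_j}$. At good levels, $r_j\le\theta_0\sqrt K$ is small. We build functions $f_j\in\mathcal L$, affine on each $I\in\mathcal I_j$, starting from $f_0=0$. Let $p$ be the slope of $f_j$ on $I$, and let $\phi_I=\sqrt{1-p^2}$. Call $I$ \emph{active} if $j$ is good and $\phi_I\ge1/K$. On an active interval set
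\[
f_{j+1}(x)=f_j(x)+r_j\phi_I^2K^{-j}\,u\big(K^j(x-x_I)\big),
\]
where $u\in\mathcal H$ is chosen to maximise the noise gained above $I$. Elsewhere set $f_{j+1}=f_j$. The construction stops after the last good level. The set $\Gamma_j$ of possible functions $f_j$ is deterministic, and $\log|\Gamma_j|\le CK^j\beta^2$.

On an active interval the new slopes are $p'=p+r_j\phi_I^2u'$, with $|u'|\le\sqrt K$. They stay in $(-1,1)$, and
\[
\sqrt{1-p'^2}=\phi_I\sqrt{1-2pr_ju'-r_j^2\phi_I^2u'^2}
=\phi_I\Big(1-pr_ju'-\tfrac12r_j^2u'^2+O(|r_ju'|^3)\Big).
\]
Let $L_j=\int_0^1\sqrt{1-f_j'^2}$ and $\gamma=(1+CK\theta_0)/4\le1$. Since $\int u'=0$ and $\int u'^2\le1$,
\[
L_{j+1}\ge L_j(1-\gamma\theta_j^2/T_j)\ge L_j(T_{j+1}/T_j)^\gamma .
\]
For $\theta_0$ small we conclude that, at every good level,
\begin{equation}\label{length}
L_j\ge T_j^\gamma\ge T_j^{1/4}-1/K .
\end{equation}

\medskip\noindent\textbf{The gain at a good level.}
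Fix a good $j$ and a deterministic $f\in\Gamma_j$. The rescaling attached to an active interval $I$ multiplies areas by
\[
a_I=r_j\phi_I^2K^{-2j}\in[\theta_jK^{-2j-3},K^{-2j}].
\]
Pull $\xi/B(a_I)$ back by this rescaling. The resulting noise $Z_I$ has $\sigma'(t)=\sigma(a_It)/\sigma(a_I)$, so it satisfies the assumptions of Lemma \ref{block}(b). The variables $Y_I=\max_{\mathcal H}Z_I$ are independent. The gain obtained from $f$ is
\[
\sum_{I\text{ active}}B(a_I)Y_I=\sigma_j\sqrt{r_j}\,K^{-j}\sum_{I\text{ active}}c_IY_I,
\qquad c_I=\frac{\phi_I\,\sigma(a_I)}{\sigma_j}\in[(1-\eta)\phi_I,1].
\]
By Lemma \ref{block}(b) and Jensen's inequality, $\E\exp\big(\beta\sum_Ic_I(w-C_1\beta-Y_I)\big)\le1$. Hence
\[
\E\max_{f\in\Gamma_j}\sum_Ic_I(w-C_1\beta-Y_I)\le\frac{\log|\Gamma_j|}\beta\le CK^j\beta .
\]
This bound applies in particular to the random function $f_j$, however it depends on the noise. By \eqref{length}, we always have $T_j^{1/4}-3/K\le K^{-j}\sum_Ic_I\le1$. Using $w/K\le C$, we get
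\[
\E[\xi(f_{j+1})-\xi(f_j)]\ge\sigma_j\sqrt{r_j}\,\big(wT_j^{1/4}-C\beta\big)
=2^{-1/4}g\theta_j^2\big(w-C\beta T_j^{-1/4}\big).
\]
Sum over the good levels. The lower bound follows from \eqref{good} and $\sum_j\theta_j^2T_j^{-1/4}\le4/3$.\qed

\subsection{Proof of Theorem \ref{noise}}

An affine map sends $Q$ onto $\Diamond$, and non-increasing curves to graphs of functions in $\mathcal L$. It replaces $\Lambda$ by $2t\Lambda$, and $\sigma(u)$ by $\sqrt{2t}\,\sigma(2tu)$. It turns $M_\xi(Q)$ into $\sup_{\mathcal L}\xi(h)$ plus the centred variable $\xi(\Diamond\cap\{y<0\})$. In Proposition \ref{fixedK} we then have $\sigma_0=B(2t)\le2B(t)$. Comparing the sum that defines $g$ with an integral gives
\[
\big|g-\sqrt2\,(2\log K)^{-3/4}\Psi(t)\big|\le C_KB(t).
\]
Therefore
\begin{equation}\label{final}
\big|\E[M_\xi(Q)]-\kappa_K\Psi(t)\big|\le C(\log K)^{-1/4}\Psi(t)+C_KB(t).
\end{equation}

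Apply this to $\Lambda=(\delta_{-1}+\delta_1)/2$, for which $B(t)=\sqrt t$ when $t\geq1$ and $\Psi(t)\sim\sqrt t(\log t)^{3/4}$. Letting $t\to\infty$ with two values of $K$ shows that $(\kappa_K)$ is a Cauchy sequence. Its limit satisfies $|\kappa-\kappa_K|\le C(\log K)^{-1/4}$. The first estimate of the theorem now follows from \eqref{final}, for every $\Lambda$.

For marks $\pm1$, Hall's theorem identifies $M_\xi(Q)$ with the number of positive points left over in a maximum matching of positive points to negative points preceding them. For $n$ uniform points of each sign, this number has mean at least a constant times $\sqrt n(\log n)^{3/4}$ \cite{Shor,RT}. Poissonisation changes the mean by $O(\sqrt n)$. Hence $\kappa>0$.

Since $B\le\Psi$, we have $\E[M_\xi(Q)]\le C\Psi(t)$. For the reverse inequality, we have $\E[M_\xi(Q)]\ge\kappa\Psi(t)/2-CB(t)$ and also $\E[M_\xi(Q)]\ge\frac12\E|\xi(Q)|$. By \cite{MR}, the mean absolute value of a centred infinitely divisible variable without Gaussian part is within absolute factors of the solution of \eqref{defB} for its L\'evy measure. So $\E|\xi(Q)|\ge B(t)/C$, and the two lower bounds together give the result.\qed

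\section{Critical and nearly critical heaps}\label{S4}

When $m<\infty$, give each atom of $\Xi$ the mark $\zeta=m-\nu$ and discard the zero marks. This defines a noise $\xi$ whose compensator vanishes. Almost surely, $M_\xi(Q)$ is the maximum of $\sum_{p\in D}(m-\nu_p)$ over down-sets $D$ of atoms of $Q$.

\subsection{Proof of Theorem \ref{main} (iii) and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Here $M=M_\xi$. With $Q=(0,1]\times(0,n]$, \eqref{RM} and \eqref{depoi} give
\begin{equation}\label{RMxi}
\E|\dr(n)-M_\xi(Q)|\le C\sqrt n .
\end{equation}
Moreover $\E[\dr(n)]\ge\sqrt n$. Indeed, take in \eqref{eqhall} the set $S$ made of a largest antichain and all the atoms preceding it, chosen independently of the $\nu_i$. The mean of $|S|-\nu(S^-)$ is then the mean length of a longest decreasing subsequence, which is at least $\sqrt n$ by the Erd\H{o}s--Szekeres theorem and symmetry. With Theorem \ref{noise}, this proves \eqref{order}.

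For \eqref{sharp}, it remains to show that $\E|\dr(n)-\E[\dr(n)]|\le C(B+\sqrt n)$, where $B=B(n)$. Let $\dr'(n)$ be the number of heaps when $\nu_i$ is replaced by $\nu_i'=\min(\nu_i,1+\lceil B\rceil)$. By \eqref{defB},
\[
\E|\dr'(n)-\dr(n)|\le n\,\E\big[|\zeta|\mathbf 1_{|\zeta|>B}\big]\le B .
\]
Deleting the $i$-th label changes $\dr'(n)$ by at most $1+\nu_i'$. The Efron--Stein inequality \cite{BLM} thus gives
\[
\operatorname{Var}\dr'(n)\le n\,\E\big[(3+\min(|\zeta|,B))^2\big]\le18n+2B^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $v(x)=\E[\zeta^2\mathbf 1_{|\zeta|\le x}]$.

(a) The assumption means that $v$ is slowly varying, and it implies $\E[\min(\zeta^2,x|\zeta|)]\sim v(x)$; see \cite[XVII.5]{Feller}. As $B(t)\le B(2t)\le2B(t)$, \eqref{sig} shows that $\sigma$ is slowly varying. Hence $B(n)+\sqrt n=o(\Psi(n))$, and \eqref{sharp} gives the result.

(b) Now $\sigma(t)\uparrow s$, so $\Psi(n)\sim s\sqrt n(\log n)^{3/4}$. Efron--Stein without truncation gives $\operatorname{Var}\dr(n)=O(n)$. Along $n=\lfloor q^k\rfloor$, with $q>1$, Chebyshev's inequality bounds the probability of a fixed relative deviation by $O(k^{-3/2})$. The Borel--Cantelli lemma and the monotonicity of $\dr$ give almost sure convergence.

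(c) By Karamata's theorem, $B(n)/a_n$ has a positive finite limit and $\sigma$ is regularly varying with index $1/\alpha-1/2>0$. Also $nv(\eta a_n)\sim\frac\alpha{2-\alpha}\eta^{2-\alpha}a_n^2$ for each fixed $\eta>0$. Split $\xi=\xi'+\xi''$ into compensated noises, where $\xi'$ contains the marks with $|z|\le\eta a_n$. The function $\sigma'$ of $\xi'$ is at most $\min(\sigma,v(\eta a_n)^{1/2})$. So, for large $n$,
\[
\Psi'(n)\le\sqrt n\,v(\eta a_n)^{1/4}\Big(\int_0^n\sigma(u)^{2/3}\frac{du}u\Big)^{3/4}\le C_\alpha\eta^{(2-\alpha)/4}a_n .
\]
Theorem \ref{noise}, applied to $\xi'$ and $-\xi'$, gives $\E|M_\xi(Q)-M_{\xi''}(Q)|\le C\Psi'(n)$.

Rescale $Q$ to the unit square. The L\'evy measure of $\xi''/a_n$ converges weakly, with its first moment, to $\alpha|z|^{-1-\alpha}\mathbf 1_{z<-\eta}\,dz$. We can therefore couple $\xi''/a_n$ with the noise having this L\'evy measure so that the total variation norm of their difference tends to $0$ in mean. Let $S_\eta$ be the maximum of the latter noise below non-increasing curves. By \eqref{RMxi}, the $1$-Wasserstein distance between the laws of $\dr(n)/a_n$ and $S_\eta$ has upper limit $O(\eta^{(2-\alpha)/4})$. Thus both families are Cauchy for this distance and have the same limit. Its mean is positive by \eqref{order}.
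\end{proof}

\subsection{Proof of Theorem \ref{near}}

We drop the index $k$ and put
\[
\eps=m-1,\qquad\lambda=\kappa s\,(2|\log\eps|)^{3/4},\qquad F(t)=\kappa s\sqrt t\,(\log(e+t))^{3/4}.
\]
The claim is that $c_\mu\sim\lambda^2/(4\eps)$.

The squares $\zeta^2$ are uniformly integrable, so $\sigma(t)\to s$ when $k,t\to\infty$. Also $\sigma(t)\le s+o(1)$ and $\sigma(t)=O(\sqrt t)$ uniformly in $t$. Theorem \ref{noise} therefore gives
\begin{equation}\label{unif}
\E[M_\xi(Q)]\sim F(|Q|)\quad\text{as }k,|Q|\to\infty,
\end{equation}
and $\E[M_\xi(Q)]=O(F(|Q|))$ uniformly in $Q$. By \eqref{RM}, $R(Q)\le M_\xi(Q)+\ell(Q)$. So both estimates hold as upper bounds for $\E[R(Q)]$.

\medskip\noindent\textbf{Lower bound.}
Fix $q>1$ and let $A=\lambda^2/(4\eps^2)$. For $0\le i<n$, the rectangle
\[
Q_i=(q^{-i-1},q^{-i}]\times(Aq^i,Aq^{i+1}]
\]
has area $A(q-1)^2/q$. Take a down-set realising $M_\xi(Q_i)$ in each $Q_i$, all the atoms directly below each $Q_i$, and all the atoms of $(0,q^{-n}]\times(0,Aq^n]$. Their union is a down-set of $(0,1]\times(0,Aq^n]$. The rectangle $Q_i$ and the region below it have total area $A(q-1)$. Since $1-\nu=\zeta-\eps$, \eqref{RM} gives
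\[
\E[R(1,Aq^n)]\ge n\big(\E[M_\xi(Q_0)]-\eps A(q-1)\big)-\eps A .
\]
Let $n\to\infty$ and use \eqref{unif}. We obtain
\[
\liminf_{k\to\infty}\frac{4\eps c_\mu}{\lambda^2}\ge\frac{(q-1)(2q^{-1/2}-1)}{\log q},
\]
and the right side tends to $1$ as $q\downarrow1$.

\medskip\noindent\textbf{Upper bound.}
Fix $q>1$ and an even integer $L$. Constants may now depend on $q$, $L$ and the sequence $(\mu_k)$. Let $\Sigma$ be the union of the cells \eqref{cells} with $0\le j-i<L$, and put
\[
R^*=\sup_{x,y}R\big(\Sigma\cap((0,x]\times(0,y])\big).
\]
Apart from a region of area at most $2$, the box $(0,1]\times(0,q^J]$ is covered by $\lceil2J/L\rceil$ disjoint images of $\Sigma$ under maps $(x,y)\mapsto(x/b,by)$. By subadditivity,
\begin{equation}\label{band}
c_\mu\log q\le2\,\E[R^*]/L .
\end{equation}

Let $S$ be a finite non-empty set of atoms of $\Sigma$. Call $C_{i,j}$ \emph{covered} if some $C_{i',j'}$ with $i'>i$ and $j'>j$ meets $S$. On each of the $L$ diagonals of $\Sigma$, select the first cell that is not covered. The atoms in earlier cells of that diagonal belong to $S^-$, and later cells do not meet $S$. The selected cells form a path with steps up or left. So they lie in a rectangle $Q\subset\Sigma$ made of $a\times b$ cells, with $a+b=L+1$.

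Let $\underline Q$ be the union of the cells of $\Sigma$ that come before $Q$ on their diagonal. Then $S\subset Q\cup\underline Q$, and all the atoms of $\underline Q$ are in $S^-$. Hence
\[
|S|-\nu(S^-)\le V_Q:=R(Q)+\sum_{p\in\underline Q}(1-\nu_p),
\]
and $R^*\le\sup_QV_Q^+$ by \eqref{eqhall}.

Let $A$ be the area of the lower-right cell of $Q$. It ranges over a geometric progression, and there are $L$ rectangles for each value. All the cells of $Q$ have area between $Aq^{-L}$ and $Aq^L$, so
\begin{equation}\label{areas}
|Q|\le\frac{(L+1)^2}4\,q^LA,\qquad \frac{Lq^{-L}}{q^2-1}\,A\le|\underline Q|\le CA .
\end{equation}

We use the following inequalities from \cite{Wu}. Let $V$ be an integrable function of a Poisson process, and let $D_pV$ be its increment when a point $p$ is added. Suppose that $D_pV\le1$ and that the integral of $(D_pV)^2$ against the intensity is at most $v$. Then
\[
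\operatorname{Var}V\le v,\qquad\P\{V-\E[V]>x\}\le\exp\Big(-\frac x2\log\Big(1+\frac xv\Big)\Big).
\]
They apply to $V_Q$ with $v=CA$, because $-\nu_p\le D_pV_Q\le1$.

Put $A_1=C_3\lambda^2/\eps^2$, where $C_3$ is a large constant. We have $\E[V_Q]=\E[R(Q)]-\eps|\underline Q|$, and $F(t)/t$ is decreasing. So $\E[V_Q]\le-c\eps A$ for $A>A_1$, with $c>0$. The tail bound gives $\E[V_Q^+]\le C\eps^{-1}e^{-c'\eps^2A}$ for these rectangles, and their total contribution is $O(1/\eps)$.

For the rectangles with $A\le A_1$, the variance bound gives $\sum_Q\E|V_Q-\E[V_Q]|=O(\sqrt{A_1})=O(\lambda/\eps)$. For them we also have $\E[R(Q)]\le(1+o(1))\lambda\sqrt{|Q|}$ uniformly. Using \eqref{areas} and maximising over $A$,
\[
\E[V_Q]\le(1+o(1))\,\frac{\lambda^2}{4\eps}\cdot\frac{(L+1)^2q^{2L}(q^2-1)}{4L}.
\]
Since $\lambda\to\infty$, the same bound holds for $\E[R^*]$. By \eqref{band},
\[
\limsup_{k\to\infty}\frac{4\eps c_\mu}{\lambda^2}\le\frac{(L+1)^2}{L^2}\cdot\frac{q^{2L}(q^2-1)}{2\log q}.
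\]
Let $q\downarrow1$ and then $L\to\infty$.\qed

\section{Comments and questions}\label{S5}

\begin{enumerate}
\item Formula \eqref{defkappa} determines $\kappa$, with an error $O((\log K)^{-1/4})$, but we have no closed form for it. By Corollary \ref{cor}, an exact solution for a single critical law $\mu\ne\delta_1$ of finite variance would provide one. The geometric law on $\{0,1,\ldots\}$ proposed in \cite{BGGS} has $s^2=2$, so any such solution must produce the asymptotic $\sqrt2\,\kappa\sqrt n(\log n)^{3/4}$.

\item For critical laws not covered by Corollary \ref{cor}, estimate \eqref{sharp} gives an equivalent along every sequence on which $B(n)=o(\Psi(n))$. When $B(n)$ and $\Psi(n)$ are comparable, we obtain only the order of magnitude \eqref{order}. It would be interesting to describe all the subsequential limits of $\dr(n)/\Psi(n)$.

\item For critical laws of finite variance we showed that $\operatorname{Var}\dr(n)=O(n)$. The exact order of the fluctuations and the second term of $\E[\dr(n)]$ are not addressed here.
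\end{enumerate}

\end{document}
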